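# Active Learning of Deterministic Timed Automata Is Hard Even When the Zone Graph Is Small

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds for learning a deterministic timed automaton (DTA) from membership and equivalence queries. Verification tools avoid the region graph by exploring the much smaller zone graph. We show that a learner cannot do the same. Assuming pseudorandom functions computable by polynomial-size branching programs, no polynomial-time algorithm learns two-clock DTAs, even if the zone graph has one node per location and all counterexamples are short. With three clocks, the time-abstract bisimulation quotient can be made linear as well. Under a subexponential form of the assumption, the size of the region graph is nearly unavoidable: for $k\ge3$ clocks and largest constant $K$, a learner running in time polynomial in $K$ needs $K^{k-2-o(1)}$ equivalence queries on targets of size $(\log K)^{O(1)}$. For learners whose hypotheses are timed automata with few clocks, we prove corresponding lower bounds without any assumption.

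## 1 Introduction

*Active automata learning* reconstructs an unknown automaton by questioning a teacher. A membership query asks whether a word is accepted. An equivalence query proposes a hypothesis, and the teacher either confirms it or returns a counterexample. The L\* algorithm [2] learns a DFA in time polynomial in the size of the DFA and the length of the counterexamples.

For real-time systems, the corresponding model is the *deterministic timed automaton* (DTA) [1]. Waga [22] gave a learner for all DTAs, based on a Nerode-style congruence. If the congruence has $N$ classes, the learner asks at most $N$ equivalence queries. Its total number of queries is polynomial in $N$ with a smart teacher and exponential in $N$ with a normal one. The bound on $N$ is the size of the *region graph*, which grows like $K^k$ for $k$ clocks and largest constant $K$. The experiments in [22] confirm that large constants are a bottleneck.

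Verification met the same obstacle and overcame it with *zones*. The zone graph is often tiny compared with the region graph, and it is unaffected by a change of time unit. One may hope that learning can also be done at a cost polynomial in the zone graph. Bounds in terms of zones are indeed known for restricted models [7, 11]. We show that this hope fails for DTAs, already with two clocks.

**Contributions.** We first use clock differences to force an accepted word to repeat the same data many times. The finite control can then evaluate an arbitrary branching program on that data. Such automata are hard to learn, but their zone graphs are exponentially large, because the clocks store the data.

Our main device removes this blow-up without helping the learner. We let the input choose a clock difference freely, so that a single wide zone replaces exponentially many narrow ones. We then protect this freedom with a *lock*.

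**Example 1 (lock).** Let $\pi\in\{0,1\}^\lambda$ be a password. The clock $c_0$ is never reset. The clock $c_1$ is reset at time $10+e$, where the input may choose any $e\in[-2,2]$. Then $\lambda$ events follow. The $l$-th must satisfy $c_0=10(l+1)$ if $\pi_l=0$, and $c_1=10l$ if $\pi_l=1$. So it occurs at time $10(l+1)+e\pi_l$.

The lock is a single path, and it is feasible for every $e$. To a verifier, it is a chain of wide zones. To a learner, a word with $e=0$ reveals nothing about $\pi$, and a word with $e\neq0$ is accepted only if it spells out $\pi$.

Our results are as follows.

- Under a standard cryptographic assumption, two-clock DTAs cannot be learned in time polynomial in the automaton, its zone graph and the counterexamples. With three clocks, the learner may also be polynomial in the bisimulation quotient (Theorem 13).
- Under a subexponential assumption, learners running in time polynomial in $K$ need $K^{k-2-o(1)}$ equivalence queries. They need $K^{k-3-o(1)}$ even when the zone graph and the quotient have size $(\log K)^{O(1)}$ (Theorem 14). Hence no fixed power of the region graph below the first suffices for all $k$ (Corollary 15).
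- If the hypotheses are timed automata with few clocks, an exponential bound for two clocks and a bound of $K^{k-2-o(1)}$ queries hold unconditionally (Theorems 19 and 20).

**Related work.** Besides [22], there are learners for one-clock DTAs [5, 9, 23] and for DTAs with a known number of clocks [19]. Grinchtein, Jonsson and Leucker [11] learn a class of event-recording automata with a number of membership queries polynomial in the minimal zone graph and the largest constant. Bruyère et al. [7] learn race-avoiding Mealy machines with a fixed number of timers. Their cost is polynomial in an equivalent machine, obtained through zones, in which every run is feasible. Timeouts are observable in their model, whereas the guards of a DTA are not.

The closest negative result is due to Verwer, de Weerdt and Witteveen [21]. They show that DTAs cannot be identified from polynomial data, because distinguishing words may be exponentially long. This does not constrain a learner whose time may depend on the counterexamples. To our knowledge, no lower bound in terms of the zone graph was known.

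Several of our ingredients are classical. Clock differences were used as counters in [10, 12, 15], and three clocks were used to store a tape in [8]. Simulating a space-bounded computation by a DFA on repeated input is due to Pitt and Warmuth [18]. Angluin and Kharitonov [4] made membership queries useless by cryptographic means, in particular for intersections of DFAs. Our unconditional bounds follow the adversary method of [3, 13] and use the gap between the randomized and nondeterministic communication complexity of equality [14]. The lock is a relative of Moore's combination lock [16]. What is new is its use to hide a wide zone along the very path that the examples follow.

## 2 Preliminaries

### 2.1 Timed words and timed automata

A *timed word* is a sequence $(a_1,t_1)\cdots(a_m,t_m)$ of events with letters $a_p\in\Sigma$ and times $0=t_0\le t_1\le\dots\le t_m$. Its *duration* is $t_m$.

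A *timed automaton* (TA) $A$ has a finite set $\mathit{Loc}$ of locations, an initial location, accepting locations, and finitely many clocks. Each edge carries a letter, a guard and a set of clocks to reset. A guard is a conjunction of comparisons of a clock with a natural number. Clocks start at $0$ and advance with time. Runs and the language $\mathcal L(A)$ are defined as usual [1]. A TA is a *DTA* if distinct edges with the same source and letter have disjoint guards.

We write $|A|$ for the bit length of $A$, with constants in binary, and $K$ for its largest constant. Our targets use the alphabet $\{0,1,\sharp\}$. They have no invariants or silent edges, so they form a subclass of the DTAs of [22].

### 2.2 Regions, zones and bisimulation

For a fixed number $k$ of clocks, the region graph [1] has $R(A)=O(|\mathit{Loc}|\,(K+1)^k)$ nodes. We use two smaller measures.

**Definition 2 (zone graph).** The *zone* of a path from the initial location is the set of clock valuations that runs along the path can have just after its last edge. The nodes of the *zone graph* are the pairs of the end location of a path and its nonempty zone. Their number is $\mathrm{ZG}(A)$.

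We apply neither extrapolation nor subsumption, which serve to shrink this graph.

**Definition 3 (time-abstract bisimulation [20]).** Consider equivalences on the reachable configurations that relate only configurations with the same location. Such an equivalence is a *time-abstract bisimulation* if, whenever one of two related configurations takes an edge or a delay, the other can take the same edge or some delay, respectively, so that the results are related. We write $\mathrm{BQ}(A)$ for the least number of classes of such an equivalence.

### 2.3 Active learning

A learner may be randomized. It *succeeds* when an equivalence query is answered positively. The teacher may return any word on which the hypothesis and the target differ. Let $\mu$ be the bit length of the longest counterexample received so far. A learner *meets* given bounds on time and queries if, for every target and teacher, with probability at least $2/3$ it succeeds and respects the bounds at every moment.

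Hypotheses need not be automata. A representation of timed languages is *evaluable* if membership of a word with integer times can be decided in time polynomial in the bit lengths of the hypothesis and the word. DTAs with any number of clocks are evaluable.

A representation is *weakly evaluable* if the time may also be polynomial in the duration of the word. This covers DTAs with the deterministic silent edges of [22]. On words with integer times these edges fire at integer times, so a run can be simulated one time unit at a time.

## 3 Encoding bit strings in timed words

### 3.1 Checkers

**Definition 4 (checker).** A *checker* with $q$ counters and length $M$ consists of weights $w_i\in\mathbb Z^q$ and boxes $B_i=B_{i,1}\times\dots\times B_{i,q}$ for $1\le i\le M$. Each $B_{i,j}$ is a nonempty closed real interval with integer endpoints. For $z\in\{0,1\}^M$, let $d_i=\sum_{h\le i}z_hw_h$. The checker *accepts* $z$ if $d_i\in B_i$ for all $i$. It has *bound* $W\ge1$ if all weight entries and endpoints lie in $[-W,W]$.

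Let $M\ge 2P$ be a multiple of $P$. The *periodicity checker* with period $P$ has one counter and is given by

$$w_i=2^i\,[i\le M-P]-2^{i-P}\,[i>P],\qquad B_i=[-W_i,W_i],\qquad W_i=\sum_{h>i}|w_h|.$$

Here $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise. We use the bound $W=W_0\le2^{M+1}$.

**Lemma 5.** The periodicity checker accepts exactly the strings of period $P$. For these strings, $d_i=\sum_j z_j2^j$, where $j$ ranges over $(i-P,i]\cap[1,M-P]$.

*Proof.* We have $B_M=\{0\}$. If $d_M=0$, then $|d_i|=|\sum_{h>i}z_hw_h|\le W_i$ for all $i$. So $z$ is accepted if and only if

$$d_M=\sum_{j\le M-P}2^j(z_j-z_{j+P})=0 .$$

A nonempty signed sum of distinct powers of two is nonzero, so this means that $z$ has period $P$. For such $z$, step $h>P$ subtracts exactly the term added at step $h-P$, which gives the formula. ∎

**Definition 6 (schedule).** A *schedule* is a sequence of variables from $x_1,\dots,x_s,y_1,\dots,y_\tau$. Substituting $x\in\{0,1\}^s$ and $y\in\{0,1\}^\tau$ gives a string $z(x,y)$. A checker *enforces* the schedule if it accepts exactly these strings. The schedule is *$\sigma$-rich* if it has the subsequence

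$$(x_1\cdots x_s)^\sigma y_1\;\cdots\;(x_1\cdots x_s)^\sigma y_\tau .$$

**Lemma 7.** Let $\sigma,\tau\ge2$. Each of the following enforces a $\sigma$-rich schedule:

1. for any $s$, the periodicity checker with period $s+\tau$ and length $\sigma\tau(s+\tau)$;
2. for any $q\ge2$, $b\ge1$ and $s=(q-1)b$, a checker with $q$ counters, bound $2^b$ and length $O(s\sigma\tau)$.

*Proof.* Item 1 follows from Lemma 5 with the schedule $(x_1\cdots x_sy_1\cdots y_\tau)^{\sigma\tau}$.

For item 2, view $x$ as $q-1$ numbers of $b$ bits, most significant bit first. Let $e_j$ be the $j$-th unit vector. All intervals are $[0,2^b-1]$ unless stated otherwise. The checker first loads the $j$-th number into counter $j$, using the weights $2^{b-1}e_j,\dots,2^0e_j$.

A *move* from counter $j$ to an empty counter $j'$ has steps $t=b-1,\dots,0$. Step $t$ has weight $2^t(e_{j'}-e_j)$ and requires counter $j$ to lie in $[0,2^t-1]$. By induction, the only bit that passes step $t$ is binary digit $t$ of the number being moved. At the end, counter $j$ is empty and counter $j'$ holds the number.

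A *sweep* moves each of the $q-1$ numbers in turn to counter $q$ and back. It restores the counters, and the only string that passes it lists each number twice. After loading, the checker repeats the following for $h=1,\dots,\tau$: it performs $\sigma$ sweeps and then reads $y_h$ with weight $0$. ∎

A *layered automaton* of *width* $\omega$ is a complete deterministic automaton for strings of length $M$, with a separate set of at most $\omega$ states for each position.

**Lemma 8.** Suppose each output bit of $g\colon\{0,1\}^s\to\{0,1\}^\tau$ is computed by a branching program with at most $\sigma$ nodes. For every $\sigma$-rich schedule, some layered automaton $D_g$ of width $\sigma+1$ accepts $z(x,y)$ if and only if $y=g(x)$.

*Proof.* The automaton looks only at the positions of the subsequence in Definition 6. Before $y_h$, it stores a node of the program for the $h$-th output bit, and advances whenever it sees the variable queried by that node. Each copy of $x$ yields at least one step, so it reaches a sink within $\sigma$ copies. It enters a rejecting state if the value of this sink differs from $y_h$. ∎

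### 3.2 From checkers to DTAs

Fix a checker with bound $W$, a layered automaton $D$ and a password $\pi\in\{0,1\}^\lambda$. Let $G=5W$. The *offset* of event $p$ of a timed word is $t_p-pG$. The start counts as event $0$ and has offset $0$.

We describe a DTA by a list of $m$ instructions. Instruction $p$ gives the letter, guard and resets for event $p$. A location consists of the number $p$ of events read, the state of $D$ on the bits read so far, and the last bit read. It is accepting if $p=m$ and $D$ accepts. Each location has at most one edge per letter, so the automaton is deterministic.

The resets depend only on $p$. Hence the last event $p_c$ that reset a clock $c$ is determined by the location. Write $o(c)$ for the offset of that event and $o$ for the offset of the current event. The value of $c$ at event $p$ is $(p-p_c)G+o-o(c)$. Therefore any condition $o-o(c)\in[\alpha,\beta]$ with integers $\alpha,\beta\in[-W,W]$ is an ordinary guard.

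We use three building blocks.

- $\mathrm{Read}_i$ is one event with a letter $z_i\in\{0,1\}$ and guard $o=o(c_0)$. It resets $c_0$.
- $\mathrm{Add}_{i,j}$ is one event $\sharp$ with guard $o=o(c_j)+z_iw_{i,j}$ and $o-o(c_0)\in B_{i,j}$. It resets $c_j$.
- $\mathrm{Lock}(\alpha,\beta)$ consists of $\lambda$ events $\sharp$ without resets. The $l$-th has guard $o=\alpha$ if $\pi_l=0$, and $o=\beta$ if $\pi_l=1$.

**Definition 9 (three constructions).**

- The *plain* DTA has clocks $c_0,\dots,c_q$. It runs $M$ rounds, and round $i$ is $\mathrm{Read}_i,\mathrm{Add}_{i,1},\dots,\mathrm{Add}_{i,q}$.
- The *singly locked* DTA is defined for the periodicity checker and has clocks $c_0,c_1$. It starts with an event $\sharp$ that has guard $o-o(c_0)\in[-W,W]$ and resets $c_1$. It continues with $\mathrm{Lock}(o(c_0),o(c_1))$ and then runs the rounds of the plain DTA.
- The *fully locked* DTA has clocks $c_0,\dots,c_q,c_*$. It is the plain DTA with each $\mathrm{Add}_{i,j}$ replaced by:
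  1. an event $\sharp$ with guard $o-o(c_0)\in B_{i,j}$ that resets $c_*$;
  2. $\mathrm{Lock}(o(c_j)+z_iw_{i,j},\,o(c_*))$;
  3. an event $\sharp$ with guard $o=o(c_*)$ that resets $c_j$.

In all three, $o(c_0)$ is always $0$, and the guards confine all offsets to $[-2W,2W]$. Since $G>4W$, any offsets that satisfy the guards give strictly increasing times.

If $D$ has width $\omega$, there are at most $2\omega(m+1)$ locations, where $m=O(q\lambda M)$. The largest constant satisfies $W\le K=O(q\lambda W)$. For the plain DTA, $K=O(qW)$.

Fix one construction. For a string $z$ accepted by the checker, its *encoding* $\mathrm{enc}(z)$ is the following word of $m$ events. The letter of $\mathrm{Read}_i$ is $z_i$, and all other letters are $\sharp$. The events of $\mathrm{Add}_{i,j}$, or of its replacement, have offset $d_{i,j}$. All other events have offset $0$. The encoding depends neither on $D$ nor on $\pi$. Encodings can be computed and recognized in polynomial time.

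**Proposition 10.**

1. In each construction, $\mathrm{enc}(z)$ is accepted if and only if $D$ accepts $z$.
2. The plain DTA accepts only encodings. In the locked constructions, a word that is not an encoding is accepted for at most one password.
3. Both locked DTAs satisfy $\mathrm{ZG}(A)\le|\mathit{Loc}|$.
4. The fully locked DTA satisfies $\mathrm{BQ}(A)\le3|\mathit{Loc}|$.

*Proof.* (1) On $\mathrm{enc}(z)$ we have $o(c_j)=d_{i,j}$ after round $i$, and every lock is entered with $\alpha=\beta$. So all guards hold, whatever the password.

(2) Take an accepted word with bits $z$. Suppose every lock is entered with $\alpha=\beta$; this is vacuous for the plain DTA. By induction, the guards then force $o(c_j)=d_{i,j}\in B_{i,j}$ after round $i$. So the checker accepts $z$, and the word is $\mathrm{enc}(z)$.

Otherwise, some lock is entered with $\alpha\ne\beta$. Resets occur at fixed positions, so $\alpha$ and $\beta$ are determined by the word alone. The offset of the $l$-th event of this lock then determines $\pi_l$.

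(3) Consider the singly locked DTA. Up to the end of the lock, $o(c_1)$ ranges over $[-W_0,W_0]$. Since $W_{i-1}=W_i+|w_i|$, we have

$$[-W_i,W_i]\subseteq[-W_{i-1},W_{i-1}]+z_iw_i$$

for both values of $z_i$. By induction, after round $i$ the offset $o(c_1)$ ranges over exactly $B_i$, on every path. The offset of the last event is $0$ or $o(c_1)$, depending only on its position. So the zone depends only on the position.

In the fully locked DTA, the events that reset $c_*$ have offsets that range independently over their intervals $B_{i,j}$. No later guard restricts them. Each $o(c)$, and the offset of the last event, is either $0$, or one of these free offsets, or one of them plus $z_iw_{i,j}$ for the current round $i$. The position determines which case applies and which free offset is involved. The location stores the position and $z_i$, so it determines the zone.

(4) All edges leaving a location have the same guard, which confines one clock to a nonempty closed interval. Classify the configurations of this location according to whether that clock is below, inside or above the interval. Locations without outgoing edges form one class each.

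Delays lead from a class exactly to itself and to the later classes. The edges are enabled exactly in the middle class. Since $G>4W$, taking an edge always leads to the first class of its target. So the classes form a time-abstract bisimulation. ∎

## 4 Lower bounds for arbitrary hypotheses

**Assumption 11 (pseudorandom functions).** For each $\kappa$ there is a distribution on functions $F\colon\{0,1\}^\kappa\to\{0,1\}$, all computed by branching programs of size $\kappa^{O(1)}$, with the following property. No probabilistic polynomial-time oracle algorithm distinguishes $F$ from a uniformly random function with advantage $1/2$ for infinitely many $\kappa$.

The *strong form* requires the same for algorithms running in time $2^{\kappa^\varepsilon}$, for some $\varepsilon\in(0,1]$.

Any pseudorandom function in $\mathrm{NC}^1$ satisfies the assumption. Such functions exist under the decisional Diffie–Hellman assumption or the hardness of factoring [17], and under ring learning with errors [6]. Subexponential hardness of these problems gives the strong form.

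### 4.1 From a learner to a distinguisher

Fix a checker enforcing a $\sigma$-rich schedule, one of the three constructions, and $\lambda=\tau$. Write $\mathrm{enc}(x,y)$ for $\mathrm{enc}(z(x,y))$. Let $\mathcal G$ be a set of functions as in Lemma 8, and let $A_{g,\pi}$ be the DTA built from $D_g$ and $\pi$. It accepts $\mathrm{enc}(x,y)$ if and only if $y=g(x)$.

**Lemma 12.** Let $2^\tau\ge1000\,T^2$. Suppose that, for every target $A_{g,\pi}$ with $g\in\mathcal G$ and every teacher, the following holds with probability at least $2/3$: the learner succeeds, and it uses at most $T$ steps and $2^s$ equivalence queries as long as all counterexamples are encodings.

Then some algorithm with oracle $g$ outputs $1$ with probability at least $0.66$ for each $g\in\mathcal G$, and with probability at most $0.12$ for a uniformly random $g$. Its time is polynomial in $T$, the bit length of the encodings, and the time needed to evaluate a hypothesis on an encoding.

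*Proof.* The algorithm simulates the learner. It outputs $0$ if the learner halts, exceeds $T$ steps, or exceeds $2^s$ equivalence queries.

A membership query $\mathrm{enc}(x,y)$ is answered by testing $y=g(x)$. Every other membership query is answered negatively.

For the $i$-th equivalence query $H$, let $x$ be the $i$-th string of $\{0,1\}^s$ and let $y=g(x)$. Draw $10T$ independent uniform samples from $\{0,1\}^\tau$, and proceed as follows.

1. If $H$ accepts $\mathrm{enc}(x,y')$ for some sample $y'\ne y$, return that word.
2. Otherwise, if $H$ rejects $\mathrm{enc}(x,y)$, return that word.
3. Otherwise, stop and output $1$.

*Case $g\in\mathcal G$.* Choose $\pi$ uniformly. Consider a teacher for $A_{g,\pi}$ that answers membership queries truthfully, follows steps 1 and 2 when they apply, and otherwise gives any legal answer. This teacher is legal, because the words returned in steps 1 and 2 are counterexamples.

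A correct hypothesis has no counterexample. So, with probability at least $2/3$, the run with this teacher reaches step 3 within the stated bounds. Until then, the simulation differs from this run only if it asks a membership query that is not an encoding but is accepted by $A_{g,\pi}$. The simulation is independent of $\pi$. By Proposition 10(2), this event has probability at most $T2^{-\tau}$. Hence the output is $1$ with probability at least $2/3-0.001>0.66$.

*Case $g$ uniformly random.* Modify the simulation so that a membership query $\mathrm{enc}(x,y)$ is answered negatively whenever $x$ has not yet been used for an equivalence query. In the modified simulation, $g(x)$ is independent of the history until $x$ is used. So the modification changes the run with probability at most $T2^{-\tau}$.

At each equivalence query of the modified simulation, $y$ and the $10T$ samples are independent, uniform, and independent of $H$. Step 3 is reached only if some sample equals $y$, or if $y$ is the only one of these $10T+1$ strings that gives an accepted word. By symmetry, the second event has probability at most $1/(10T+1)$. Thus the output is $1$ with probability at most

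$$T2^{-\tau}+T\Big(10T\,2^{-\tau}+\frac1{10T+1}\Big)\le0.111 .\qquad∎$$

Given $F$ on $\kappa$ bits with $s+\lceil\log_2\tau\rceil\le\kappa$, we apply the lemma to

$$g_F(x)=(F(x,1),\dots,F(x,\tau)),$$

where the pairs are encoded injectively in $\kappa$ bits. Each output bit of $g_F$ has a branching program with $\sigma=\kappa^{O(1)}$ nodes. If $F$ is uniformly random, so is $g_F$. The lemma therefore gives a distinguisher for $F$ with advantage greater than $1/2$.

### 4.2 Zones do not help

**Theorem 13 (hardness with a small zone graph).** Under Assumption 11, the following hold for learners with evaluable hypotheses.

1. No learner for two-clock DTAs runs in time polynomial in $|A|$, $\mathrm{ZG}(A)$ and $\mu$.
2. No learner for three-clock DTAs runs in time polynomial in $|A|$, $\mathrm{ZG}(A)$, $\mathrm{BQ}(A)$ and $\mu$.

*Proof.* Let $s=\lfloor\kappa/2\rfloor$ and $\tau=\kappa$, and take the checker of Lemma 7(1). Use the singly locked construction for item 1 and the fully locked one for item 2.

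The targets and the encodings have bit length $\kappa^{O(1)}$. By Proposition 10, the measures named in each item are also $\kappa^{O(1)}$. A learner as in the statement would thus use at most $T=\kappa^{O(1)}$ steps while all counterexamples are encodings. For large $\kappa$, we have $T\le2^s$ and $1000\,T^2\le2^\tau$. Lemma 12 then gives a polynomial-time distinguisher, contradicting the assumption. ∎

### 4.3 The size of the region graph is nearly unavoidable

The next theorem allows the learner any polynomial in $K$ for its computation and its membership queries. It bounds the equivalence queries alone.

**Theorem 14 (dependence on the largest constant).** Assume the strong form of Assumption 11, and fix $k$ and $\delta\in(0,1)$. Consider learners for $k$-clock DTAs that use weakly evaluable hypotheses.

1. If $k\ge3$, no such learner runs in time $\mathrm{poly}(K,|A|,\mu)$ and asks at most $K^{k-2-\delta}\,\mathrm{poly}(|A|,\mu)$ equivalence queries.
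2. If $k\ge4$, no such learner runs in time $\mathrm{poly}(K,|A|,\mathrm{ZG}(A),\mathrm{BQ}(A),\mu)$ and asks at most $K^{k-3-\delta}\,\mathrm{poly}(|A|,\mathrm{ZG}(A),\mathrm{BQ}(A),\mu)$ equivalence queries.

In both cases, the hard targets and the counterexamples have bit length $(\log K)^{O(1)}$.

*Proof.* Let $b$ be large, $\kappa=\lceil b^{2/\varepsilon}\rceil$ and $\tau=b^2$. Take the checker of Lemma 7(2), so that $s=(q-1)b$. For item 1, use the plain construction with $q=k-1$. For item 2, use the fully locked construction with $q=k-2$. Both have $k$ clocks.

We have $2^b\le K\le2^bb^{O(1)}$. The targets and encodings have bit length $b^{O(1)}$, and in item 2 both $\mathrm{ZG}(A)$ and $\mathrm{BQ}(A)$ are $b^{O(1)}$. While all counterexamples are encodings, a learner as in the statement uses $T=2^{O(b)}$ steps. Its number of equivalence queries is at most

$$2^{(q-1-\delta)b}\,b^{O(1)}\le2^s .$$

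Also $1000\,T^2\le2^\tau$, so Lemma 12 applies. The encodings have duration $2^bb^{O(1)}$, so a hypothesis is evaluated in time $2^{O(b)}$. The distinguisher runs in time $2^{O(b)}<2^{\kappa^\varepsilon}$, a contradiction. ∎

**Corollary 15.** Assume the strong form of Assumption 11. For every $\delta\in(0,1)$ there is a $k$ such that no learner for $k$-clock DTAs with weakly evaluable hypotheses runs in time

$$R(A)^{1-\delta}\cdot\mathrm{poly}(|A|,\mathrm{ZG}(A),\mathrm{BQ}(A),\mu).$$

*Proof.* Choose $k\ge4$ with $k(1-\delta)<k-3$. Since $R(A)=O(|\mathit{Loc}|\,(K+1)^k)$, such a learner would contradict Theorem 14(2). ∎

**Remark 16 (smart teachers).** The additional queries of [22] and [19] do not help against the plain DTAs.

Multiply all constants by $3$, so that the delays between the events of an accepted word are multiples of $3$. A symbolic membership query asked by the learner of [22] confines each delay to an interval of length at most $2$. It therefore contains at most one candidate for acceptance, and one ordinary query answers it.

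Resets depend only on the position of an event. If we complete the automaton with rejecting locations that keep this reset pattern, the reset-information queries of [19] reveal nothing.

Hence Theorem 14(1) holds for these teachers. So does Theorem 13(1) with $\mathrm{ZG}(A)$ omitted, by the same proof with the plain construction.

## 5 Unconditional lower bounds

We now drop the cryptographic assumption and restrict the hypotheses to TAs with few clocks. They may be nondeterministic and very large. The learner has unlimited computing time. The following argument is in the style of [3, 13].

**Lemma 17.** Let $\mathcal L_*$ be a timed language, and let $A$ be drawn at random from a finite family of DTAs. Suppose that:

- each timed word lies in the symmetric difference of $\mathcal L(A)$ and $\mathcal L_*$ with probability at most $\eta$;
- each hypothesis available to the learner disagrees with $\mathcal L_*$ on some word of a set $S$.

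Then, for some target in the family and some teacher, the following holds with probability at least $1/2$: the learner does not succeed within its first $1/(2\eta)$ queries, and all counterexamples to these queries lie in $S$.

*Proof.* Answer all queries as if the target were $\mathcal L_*$, using counterexamples from $S$. This interaction is independent of $A$, and the learner never succeeds in it. Each answer concerns one word and is illegal for $A$ with probability at most $\eta$. So the first $1/(2\eta)$ answers are all legal with probability at least $1/2$. By averaging, this holds for some fixed target. Its teacher gives these answers as long as they are legal. ∎

### 5.1 Two clocks and a small zone graph

Let $r$ be a parameter, $n=10r^3$ and $\lambda=r$. Take the periodicity checker with period $P=2n$ and length $M=rP$, and either locked construction. For $u,v\in\{0,1\}^n$, let

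$$\xi(u,v)=\mathrm{enc}\big((uv)^r\big).$$

These are all the encodings, and they have bit length $r^{O(1)}$.

**Lemma 18.** For sufficiently large $r$, no TA with at most $r$ clocks and size at most $2^r$ accepts every $\xi(u,u)$ and rejects every $\xi(u,v)$ with $u\ne v$.

The proof is in Appendix A. The difficulty is that the times of $\xi(u,v)$ carry all of $u$ and $v$, so a hypothesis can store them in a single clock. We show that its guards can nevertheless inspect only a few leading bits.

**Theorem 19 (unconditional hardness with a small zone graph).** For every sufficiently large $r$, there is a family of two-clock DTAs of size $r^{O(1)}$ with $\mathrm{ZG}(A)\le|\mathit{Loc}|$ and the following property.

Let a learner use as hypotheses TAs with at most $r$ clocks and size at most $2^r$. Then for some target in the family and some teacher, with probability at least $1/2$, the learner does not succeed within $2^{r-1}$ queries, although the counterexamples have bit length $r^{O(1)}$.

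With three clocks, the targets can also satisfy $\mathrm{BQ}(A)\le3|\mathit{Loc}|$.

*Proof.* Draw $\rho_1,\dots,\rho_r\in\{0,1\}^n$ and the password $\pi$ uniformly and independently. Let $D$ be the layered automaton of width $3$ that checks, in the $h$-th period, that $\langle\rho_h,u\rangle\equiv\langle\rho_h,v\rangle\pmod2$. Let $A$ be the singly locked DTA for the two-clock claim, and the fully locked DTA for the three-clock claim. The bounds on $\mathrm{ZG}$ and $\mathrm{BQ}$ come from Proposition 10.

Let $\mathcal L_*=\{\xi(u,u):u\in\{0,1\}^n\}$. Each $\xi(u,u)$ is always accepted. Each $\xi(u,v)$ with $u\ne v$ is accepted with probability $2^{-r}$. By Proposition 10(2), any other word is accepted with probability at most $2^{-r}$. By Lemma 18, we can apply Lemma 17 with $\eta=2^{-r}$ and $S$ the set of encodings. ∎

In particular, there is an $\alpha>0$ such that no polynomial-time learner for two-clock DTAs has as its hypotheses TAs with at most $|A|^\alpha$ clocks. This includes every learner that keeps the number of clocks of the target, as in [19].

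### 5.2 Dependence on the largest constant

**Theorem 20 (unconditional bound for $k$ clocks).** Fix integers $k\ge3$ and $a\ge1$. For every sufficiently large $b$, there is a family of $k$-clock DTAs of size $b^{O(1)}$, with $2^b\le K\le2^bb^{O(1)}$ and the following property.

Let a learner use as hypotheses TAs with at most $b^a$ clocks and size at most $2^{b^a}$. Then for some target in the family and some teacher, with probability at least $1/2$, the learner does not succeed within

$$2^{(k-2)b-1}\;\ge\;K^{k-2}/(\log K)^{O(1)}$$

queries. The counterexamples have $2^bb^{O(1)}$ events.

*Proof.* Let $q=k-2$, $n=b^{a+2}$ and $W=n2^b$. Draw $\rho_1,\dots,\rho_n$ uniformly and independently from $\{0,\dots,2^b-1\}^q$. Consider the checker of length $2n$ with weights $\rho_1,\dots,\rho_n,-\rho_1,\dots,-\rho_n$. Its last box is $\{0\}^q$, and all its other boxes are $[-W,W]^q$. It accepts $uv$ if and only if $\sum_i(u_i-v_i)\rho_i=0$.

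Take its plain DTA, with $D$ accepting everything. The times of the encodings would reveal the weights, so we hide them among ticks. Add one clock $c_{\rm t}$, which every edge tests for $c_{\rm t}=1$ and resets. At each location with outgoing edges, these edges share an equality $c=\gamma$ in their guards. Give the location a $\sharp$-loop with guard $c_{\rm t}=1\wedge c<\gamma$ that resets only $c_{\rm t}$. The result $A$ is a DTA with $q+2=k$ clocks.

Let $\theta(u,v)$ be the word with one event at each time $1,\dots,mG$, carrying the bits of $uv$ at the times of the Read events and $\sharp$ elsewhere. The Read events have offset $0$, so this word does not depend on the weights. In an accepting run of $A$, the non-loop edges read an encoding, whose last event has offset $0$. Conversely, every encoding extends to an accepting run by loops. Therefore

$$\mathcal L(A)=\Big\{\theta(u,v):\sum_i(u_i-v_i)\rho_i=0\Big\}.$$

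Let $\mathcal L_*=\{\theta(u,u):u\in\{0,1\}^n\}$. For $u\ne v$, fix all weights except one $\rho_i$ with $u_i\ne v_i$. At most one value of $\rho_i$ makes the sum zero. So each word is classified differently by $A$ and $\mathcal L_*$ with probability at most $2^{-qb}$.

Suppose a hypothesis accepts every $\theta(u,u)$. Just after time $mG/2$, it has read exactly the bits of $u$, and its clocks hold integers in $[0,mG]$. For large $b$ we have $mG<2^{2b}$. So there are at most $2^{b^a(1+2b)}<2^n$ possible configurations at that moment. Accepting runs for two strings $u\ne v$ share such a configuration, and joining them gives an accepting run on $\theta(u,v)$. Lemma 17 with $\eta=2^{-qb}$ completes the proof. ∎

## 6 Conclusions and future work

We showed that a small zone graph, which makes a DTA easy to verify, does not make it easy to learn. The same holds for a small bisimulation quotient. Under a subexponential assumption, the cost of learning approaches the size of the region graph as the number of clocks grows. This cost is already incurred in equivalence queries, so the dependence on $K^{\Theta(k)}$ in the bound of [22] cannot be removed by any learner running in time polynomial in $K$.

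Three questions remain. First, our bounds for arbitrary hypotheses are conditional, and our unconditional bounds limit the number of clocks of the hypotheses. We do not know an unconditional bound for DTA hypotheses with arbitrarily many clocks. Second, there is a gap between our exponent $k-2$ and the exponent $k$ of the region graph. Third, the locks rely on equality guards. Whether DTAs with only strict guards can be learned in time polynomial in the zone graph is not settled by our results.

## A Omitted proofs

### A.1 Proof of Lemma 18

Let $H$ have at most $r$ clocks and size at most $2^r$, and suppose that it accepts every $\xi(u,u)$. It has at most $2^r$ locations and at most $2^r$ constants. We find $u\ne u'$ such that $H$ accepts $\xi(u,u')$. Recall that $m=r^{O(1)}$.

**Step 1: the leading positions of a time difference.** Let $\iota(p)$ be the number of bits read up to and including event $p$. In an encoding, event $p$ has offset $0$ or $d_{\iota(p)}$, and which one depends only on $p$. By Lemma 5, its offset is $\sum_{j\in J_p}z_j2^j$. Here $J_p$ is either empty or the integer interval $(\iota(p)-P,\iota(p)]\cap[1,M-P]$.

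For $0\le p'<p\le m$, let $\Delta$ be the symmetric difference of $J_p$ and $J_{p'}$. Then

$$t_p-t_{p'}=(p-p')G+\sum_{j\in\Delta}\pm z_j2^j ,$$

where the signs do not depend on $z$. Let $\Lambda(p,p')$ consist of the $4r$ largest elements of $\Delta$, or of all of $\Delta$ if it has fewer.

Call $\{i-4r+1,\dots,i\}$ the *window* at $i$. The set $\Delta$ consists of at most two maximal intervals. The right end of each is one of

$$\iota(p),\quad\iota(p)-P,\quad\iota(p'),\quad\iota(p')-P,\quad M-P .$$

Since $P$ divides $M$, we obtain the following fact.

> (∗) Every element of $\Lambda(p,p')$ is congruent modulo $P$ to an element of the window at $\iota(p)$, at $\iota(p')$, or at $0$.

**Step 2: the leading positions usually decide all guards.** Suppose $|\Delta|>4r$. Let $j_0=\min\Lambda(p,p')$ and

$$V=(p-p')G+\sum_{j\in\Lambda(p,p')}\pm z_j2^j .$$

Then $t_p-t_{p'}$ differs from $V$ by less than $2^{j_0}$. Call $u$ *good* if, for $z=(uu)^r$, we have $|V-\gamma|\ge2^{j_0}$ for all such pairs $p'<p$ and all constants $\gamma$ of $H$.

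Let $u$ be good, and let $z'$ be a string of period $P$ that agrees with $(uu)^r$ on $\Lambda(p,p')$. Then $t_p-t_{p'}$ compares with each constant of $H$ in the same way in $\mathrm{enc}(z')$ as in $\xi(u,u)$. If $|\Delta|\le4r$, the two time differences are equal. Otherwise, both lie strictly on the same side of $\gamma$ as $V$.

We claim that at least half of all $u$ are good. Fix $p'$, $p$ and $\gamma$ with $|\Delta|>4r$. Distinct assignments to the bits in $\Lambda(p,p')$ give values of $V$ that differ by a nonzero multiple of $2^{j_0}$. So at most two assignments satisfy $|V-\gamma|<2^{j_0}$.

The set $\Lambda(p,p')$ contains $2r$ consecutive positions, and these carry $2r$ distinct bits of $u$. For uniform $u$, each assignment therefore has probability at most $2^{-2r}$. So $u$ fails to be good with probability at most

$$(m+1)^2\cdot2^r\cdot2\cdot2^{-2r},$$

which is at most $1/2$ for large $r$.

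**Step 3: signatures.** Split the bit positions into $2r$ blocks of length $n$. Split the events into $2r$ corresponding *segments*, each consisting of the rounds that read one block. The events before the first round join the first segment.

For each good $u$, fix an accepting run on $\xi(u,u)$. The *signature* of $u$ records the last $4r$ bits of $u$ and, at each boundary between segments:

- the location of the run;
- for each clock $c$, the last event $p_c$ that reset it;
- for each clock $c$, the bits of $u$ in the window at $\iota(p_c)$, with indices taken modulo $n$.

For large $r$, the binary logarithm of the number of signatures is at most

$$4r+2r\big(r+r(\log_2(m+1)+4r)\big)\le9r^3<n-1 .$$

Hence two good strings $u\ne u'$ have the same signature.

**Step 4: joining the runs.** Follow the edges of the run for $u$ in odd segments and those of the run for $u'$ in even segments. The locations agree at the boundaries, so this is a path. It ends in an accepting location and carries the letters of $\xi(u,u')$.

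The last resets of the two runs also agree at the boundaries. By induction, at every event each clock was last reset at the same event as in the run currently being followed.

It remains to check the guards on $\xi(u,u')$. Consider an event $p$ in an odd segment and a clock last reset at event $p'$. By Step 2, it suffices to show that $(uu')^r$ and $(uu)^r$ agree on $\Lambda(p,p')$. Both strings have period $P$. By (∗), we only need to consider three windows, read modulo $P$.

- The window at $0$ holds the last $4r$ bits of a block. There $u$ and $u'$ agree, by the signature.
- Consider the window at $\iota(p)$, and the window at $\iota(p')$ if $p'$ lies in the current segment. Each is contained in the current block together with the last $4r$ positions of the preceding block. The current block is $u$ in both strings, and the strings agree on those last $4r$ positions.
- If $p'$ precedes the current segment, then either $p'=0$ or $p'$ is recorded at the last boundary. In the first case its window is the window at $0$. In the second case, the signature shows that $u$ and $u'$ agree on the window at $\iota(p')$.

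So every guard in an odd segment holds. Even segments are symmetric, with $(u'u')^r$ in place of $(uu)^r$. Therefore $H$ accepts $\xi(u,u')$. ∎
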